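\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sH}{\mathcal H}
\newcommand{\sT}{\mathcal T}
\newcommand{\sR}{\mathscr R}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Stratifying Hecke endomorphism algebras]{Stratifying Hecke endomorphism algebras by extending homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sH$ be the equal parameter Hecke algebra of a finite Weyl group, and let $\sT$ be the sum of its $q$-permutation modules. Du, Parshall and Scott proved that, after localization at a cyclotomic polynomial $\Phi_{2e}(t)$, $e\neq2$, one can enlarge $\sT$ so that its endomorphism algebra has a strict stratifying system whose strata are the two-sided cells. Their proof rests on an $\Ext^1$-vanishing theorem that comes from rational Cherednik algebras. Their later work proceeds through a theory of exact categories.

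We give a short proof of the theorem, for the same enlargements, which uses neither. It needs only standard facts about cells and the usual criterion for extending a homomorphism across a short exact sequence. With one change in the construction, the argument also gives the version over $\mathbb Z[t,t^{-1}]$, first proved in the 2022 monograph of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite Chevalley group with Borel subgroup $B$ and Coxeter system $(W,S)$. The endomorphism algebra of the permutation module on $G/B$ is a specialization of the generic Hecke algebra $\sH$ of $W$. Here $\sH$ is the algebra over $\sZ=\mathbb Z[t,t^{-1}]$ with basis $T_w$, $w\in W$, in which, for $s\in S$ and $q=t^2$,
\[
T_sT_w=\begin{cases}T_{sw},& sw>w;\\ qT_{sw}+(q-1)T_w,& sw<w.\end{cases}
\]
In type $A$, the endomorphism algebra of the sum of the $q$-permutation modules for $\sH$ is Morita equivalent to a $q$-Schur algebra, and so is quasi-hereditary. This can fail in other types. Du, Parshall and Scott proposed adding further summands in order to obtain a stratified algebra, and the main theorem of \cite{DPS15} does this locally. Our purpose is to give a short proof of that theorem.

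\subsection{Stratifying systems}
Let $A$ be an algebra over a commutative Noetherian ring, and let $(\Lambda,\leq)$ be a finite preordered set. Write $\la<\mu$ if $\la\leq\mu$ and $\mu\not\leq\la$. Suppose that for each $\la\in\Lambda$ we have a surjection $P(\la)\twoheadrightarrow\Delta(\la)$ of finitely generated $A$-modules, with $P(\la)$ projective. Assume that $A$ and all $\Delta(\la)$ are finitely generated and projective over the base ring. The $\Delta(\la)$ form a \emph{strict stratifying system} for $A$-mod \cite[Defn.~1.2.4]{DPS98} if:
\begin{itemize}
\item[(S1)] $\Hom_A(P(\la),\Delta(\mu))=0$ unless $\la\leq\mu$;
\item[(S2)] each irreducible $A$-module is a quotient of some $\Delta(\la)$;
\item[(S3)] the kernel of $P(\la)\twoheadrightarrow\Delta(\la)$ has a finite filtration with sections $\Delta(\mu)$, $\mu>\la$.
\end{itemize}

\subsection{Cell modules and permutation modules}
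For a positive integer $e$, let $\sQ$ be the localization of $\mathbb Q[t,t^{-1}]$ at the prime ideal $(\Phi_{2e}(t))$. Since $q+1=\Phi_4(t)$, this element is a unit of $\sQ$ exactly when $e\neq2$. From now on $R$ is either $\sQ$ or $\sZ$, $K=\mathbb Q(t)$ is its fraction field, and $H=\sH\otimes_\sZ R$. Unadorned $\Hom$, $\End$ and $\Ext$ are taken over $H$, and $M^*=\Hom_R(M,R)$. We omit the tildes that mark objects over $\sQ$ in \cite{DPS15}.

Let $\Omega$ be the set of left cells of $W$. The left cell module $S(\omega)$, $\omega\in\Omega$, is a subquotient of $H$ with basis the images of the Kazhdan--Lusztig elements $C'_y$, $y\in\omega$. Its dual $S_\omega=S(\omega)^*$ is a right $H$-module. For $\la\subseteq S$, let $W_\la$ be the parabolic subgroup, $w_\la$ its longest element, and $\omega_\la$ the left cell of $w_\la$. Put
\[
x_\la=\sum_{w\in W_\la}T_w,\qquad \sT=\bigoplus_{\la\subseteq S}x_\la H,\qquad
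\Omega'=\Omega\setminus\{\omega_\la\mid\la\subseteq S\}.
\]

\subsection{The conjecture and earlier work}
The following is \cite[Conj.~1.2]{DPS15}, a variant of \cite[Conj.~2.5.2]{DPS98}, in the case of equal parameters.

\begin{conj}\label{conj}
Let $R=\sZ$. There are a preorder on $\Omega$ whose equivalence classes are the two-sided cells, and a right $H$-module $\mathcal X$ filtered by modules $S_\nu$, with the following property. For $\sT^+=\sT\oplus\mathcal X$, the modules $\Hom(S_\omega,\sT^+)$, $\omega\in\Omega$, form a strict stratifying system for $\End(\sT^+)$-mod, and they still do after base change to any commutative Noetherian $\sZ$-algebra.
\end{conj}

The main theorem of \cite{DPS15}, Theorem~5.6 there, is the analogue over $\sQ$ for $e\neq2$. The preorder is defined by a function $f:\Omega\to\mathbb Z$, and $\mathcal X$ is a sum of iterated universal extensions $X_\omega$, $\omega\in\Omega'$. The key step is that $\Ext^1(S_\nu,S_\mu)=0$ unless $f(\nu)>f(\mu)$. It is deduced, by way of Lusztig's asymptotic ring, from the KZ functor for rational Cherednik algebras \cite{GGOR03}.

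In \cite{DPS17}, the same authors work over $\sZ$ in an exact category whose $\Ext^1$-groups omit the extensions that go in the wrong order. This gives a stratified endomorphism algebra, but does not show that $\sT$ is a summand of the module constructed; see also \cite[\S4]{DPS18}. The monograph \cite{DPS22} builds further exact categories to overcome this difficulty, and proves the conjecture in full.

We prove the theorem of \cite{DPS15} as Theorem~\ref{main}. The argument is as follows. The modules involved have filtrations indexed by the values of $f$, and all that is needed is to extend homomorphisms $M_{j-1}\to X_\omega$ to $M_j$. The obstruction is a sum of classes in groups $\Ext^1(S_\nu,X_\omega)$ with $f(\nu)=j$. The homomorphism lands in $(X_\omega)_{j-1}$, so these classes come from $\Ext^1(S_\nu,(X_\omega)_{j-1})$. But those are precisely the classes killed at the $j$th step of the construction. Whether the whole group $\Ext^1(S_\nu,X_\omega)$ vanishes does not matter, and no category has to be built in which it does. Section~\ref{integral}, which is not needed for Theorem~\ref{main}, proves Conjecture~\ref{conj} in the same way.

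Several ideas are borrowed. The construction by universal extensions is that of \cite{DPS15}, and follows the pattern of Dlab and Ringel \cite{DR92}. Height filtrations, and the idea of disregarding extensions in the wrong order, come from \cite{DPS17}; compare also Dyer \cite{Dy}. The condition imposed on extensions in \S\ref{integral} is the one behind the exact structure $\mathscr E_\flat$ of \cite{DPS22}. Our contribution is the direct argument, which removes both the Cherednik algebras and the exact categories. No result of these papers is assumed in our proofs.

\section{Preliminaries on cells}

\subsection{Standard facts}
Let $C'_y=t^{-l(y)}\sum_{x\leq y}P_{x,y}(q)T_x$ and $\sR(y)=\{s\in S\mid ys<y\}$. Let $a$ be Lusztig's function and $w_0=w_S$. We use the following facts.
\begin{itemize}
\item[(C1)] If $sy<y$, then $(T_s-q)C'_y=0$. If $sy>y$, then $(T_s-q)C'_y$ is the sum of $-(q+1)C'_y$ and a combination of elements $C'_z$ with $sz<z$ \cite[Thm.~6.6]{Lus03}.
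\item[(C2)] If $x\leq_Ly$, then $\sR(x)\supseteq\sR(y)$. If $s\in\sR(y)$, then $P_{xs,y}=P_{x,y}$ for all $x$ \cite[\S\S2.3, 2.4]{KL79}.
\item[(C3)] If $x\leq_{LR}y$, then $a(x)\geq a(y)$. If $x\leq_Ly$ and $a(x)=a(y)$, then $x\sim_Ly$. The map $y\mapsto w_0y$ reverses $\leq_L$ and $\leq_{LR}$ \cite[14.2 (P4, P9), Ch.~15, Cor.~11.7]{Lus03}.
\item[(C4)] The algebra $H_K$ is semisimple, and $\tau(T_w)=\delta_{w,1}$ defines a trace on $H$ with $\tau(T_xT_{y^{-1}})=q^{l(x)}\delta_{x,y}$ \cite[\S\S8.1, 9.3]{GP00}.
\end{itemize}

The function used in \cite{GGOR03,DPS15} is $f(y)=a(y)+l(w_0)-a(w_0y)$. By (C3), it is constant on two-sided cells, so we may regard it as a function on $\Omega$. Also by (C3),
\begin{equation}\label{mono}
x\leq_Ly,\ \ x\not\sim_Ly\implies f(x)>f(y).
\end{equation}
These are the only properties of $f$ that we use. As in \cite{DPS15}, write $\omega\leq_f\nu$ if $f(\omega)<f(\nu)$ or if $\omega$ and $\nu$ lie in the same two-sided cell. Thus $\omega<_f\nu$ means $f(\omega)<f(\nu)$.

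The two-sided cell modules over $K$ are the sections of a chain of two-sided ideals in the semisimple algebra $H_K$. Hence no two of them have a composition factor in common. Each $S(\nu)_K$ is a subquotient of the module of its two-sided cell, and each $S_\nu$ is $R$-free. Therefore
\begin{equation}\label{hom}
\Hom(S_\nu,S_\mu)=0\quad\text{unless $\nu$ and $\mu$ lie in the same two-sided cell.}
\end{equation}

\subsection{Height filtrations}
A \emph{height filtration} of a right $H$-module $M$ is an increasing chain of submodules $M_j$, $j\in\mathbb Z$, equal to $0$ for $j\ll0$ and to $M$ for $j\gg0$, such that $M_j/M_{j-1}$ is a finite direct sum of modules $S_\nu$ with $f(\nu)=j$. It \emph{begins with} $S_\omega$ if $M_{f(\omega)-1}=0$ and $M_{f(\omega)}\cong S_\omega$. Direct sums are filtered termwise.

If $M$ and $N$ have height filtrations, then by \eqref{hom} there is no nonzero map from a section of $M_j$ to a section of $N/N_j$. So $\Hom(M_j,N/N_j)=0$, that is,
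\begin{equation}\label{land}
\text{every homomorphism $M_j\to N$ has its image in $N_j$.}
\end{equation}

Next, we recall why $x_\la H$ has a height filtration (cf.\ \cite[\S2]{DPS98}). The formula $\langle x_\la h,h'x_\la\rangle=\tau(x_\la hh')$ defines a pairing of $x_\la H$ with $Hx_\la$, compatible with the actions of $H$. It is perfect, because $\langle x_\la T_d,T_{c^{-1}}x_\la\rangle=q^{l(d)}\delta_{c,d}$ for shortest representatives $c,d$ of the cosets in $W_\la\backslash W$. Thus
\begin{equation}\label{dual}
x_\la H\cong(Hx_\la)^*.
\end{equation}
By (C2), $x_\la=t^{l(w_\la)}C'_{w_\la}$, so $Hx_\la$ lies in the span of the $C'_y$ with $y\leq_Lw_\la$. Conversely, by (C2) the coefficients of such a $C'_y$ are constant on the cosets $xW_\la$, so $C'_y\in Hx_\la$. Hence these elements form a basis of $Hx_\la$.

By \eqref{mono}, the basis elements with $f(y)>j$ span a submodule $L^{>j}$ of $Hx_\la$, and $L^{>j-1}/L^{>j}$ is the direct sum of the $S(\nu)$ with $\nu\leq_L\omega_\la$ and $f(\nu)=j$. The least such $j$ is $f(\omega_\la)$, and it occurs only for $\nu=\omega_\la$. Consequently,
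\begin{equation}\label{perm}
(x_\la H)_j:=(Hx_\la/L^{>j})^*
\end{equation}
defines a height filtration of $x_\la H$ beginning with $S_{\omega_\la}$. The cells $\omega_\la$ are distinct, by (C2) and the equality $\sR(w_\la)=\la$.

\section{Two lemmas}

Let $M$ have a height filtration. We say that a right $H$-module $N$ is \emph{injective along} $M$ if, for each $j$, every homomorphism $M_{j-1}\to N$ extends to $M_j$. This property passes to finite direct sums and to summands, in either variable. The first lemma is a form of the criterion \cite[Thm.~1.2.10]{DPS98}; see also \cite[\S2.2]{DPS17}.

\begin{lem}\label{criterion}
Let $U=\bigoplus_{\omega\in\Omega}U_\omega$, where $U_\omega$ has a height filtration beginning with $S_\omega$. Suppose that $U$ is injective along itself. Then the modules $\Delta(\omega)=\Hom(S_\omega,U)$ form a strict stratifying system for $\End(U)$-mod with respect to $(\Omega,\leq_f)$.
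\end{lem}

\begin{proof}
Put $A=\End(U)$. Both $A$ and $\Delta(\omega)$ are kernels of maps between finitely generated free $R$-modules, namely the maps taking an $R$-linear map to its commutators with the $T_s$. They are therefore $R$-projective, since $R$ has global dimension at most $2$.

Let $\epsilon_\omega\in A$ be the projection onto $U_\omega$, and put $P(\omega)=A\epsilon_\omega=\Hom(U_\omega,U)$. For $M=U_\omega$, the hypothesis gives exact sequences of $A$-modules
\[
0\to\Hom(M_j/M_{j-1},U)\to\Hom(M_j,U)\to\Hom(M_{j-1},U)\to0.
\]
The left term is a direct sum of modules $\Delta(\nu)$ with $f(\nu)=j$. The middle term is $P(\omega)$ for large $j$, and is $\Delta(\omega)$ for $j=f(\omega)$. This gives the surjection $P(\omega)\twoheadrightarrow\Delta(\omega)$ and proves (S3).

It follows that $A=\bigoplus P(\omega)$ is filtered by modules $\Delta(\nu)$. Given a surjection of $A$ onto an irreducible module, take the first term of this filtration with nonzero image. It maps onto the irreducible module and the preceding term maps to zero. This proves (S2).

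Finally, $\Hom_A(P(\omega),\Delta(\nu))\cong\epsilon_\omega\Delta(\nu)=\Hom(S_\nu,U_\omega)$. If this is nonzero, then $\Hom(S_\nu,S_\mu)\neq0$ for some $S_\mu$ occurring in $U_\omega$. Here $\mu=\omega$ or $f(\mu)>f(\omega)$, and $\nu$ lies in the two-sided cell of $\mu$ by \eqref{hom}. So $\omega\leq_f\nu$, which is (S1).
\end{proof}

For a left $H$-module $L$, put $L^\la=\{m\in L\mid T_sm=qm\text{ for all }s\in\la\}$. Since $Hx_\la$ is induced from the rank one module $T_s\mapsto q$ of the parabolic subalgebra, evaluation at $x_\la$ gives
\begin{equation}\label{frob}
\Hom(Hx_\la,L)\cong L^\la.
\end{equation}
The second lemma is \cite[Cor.~4.5]{DPS15}. We compare coefficients as is done there, but an averaging argument replaces the passage to quotients of $R$.

\begin{lem}\label{permext}
If $q+1$ is a unit of $R$, then $\Ext^1(S_\nu,x_\la H)=0$ for all $\nu\in\Omega$ and $\la\subseteq S$.
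\end{lem}

\begin{proof}
Dualizing by \eqref{dual}, we must split any exact sequence
\[
0\to S(\nu)\to L\to Hx_\la\to0 .
\]
By \eqref{frob}, it suffices to find a preimage of $x_\la$ in $L^\la$.

Choose any preimage $m\in L$. Let $p=\sum_{w\in W_\la}q^{l(w)}$, so that $x_\la^2=px_\la$. Then $m'=p^{-1}x_\la m$ is a preimage of $x_\la$ in $(L_K)^\la$. Write
\[
u=m-m'=\sum_{y\in\nu}u_yC'_y\in S(\nu)_K .
\]
For $s\in\la$, the element $(T_s-q)u=(T_s-q)m$ lies in $S(\nu)$. If $sy>y$, its coefficient at $C'_y$ is $-(q+1)u_y$ by (C1), so $u_y\in R$.

Let $u'$ be the sum of those terms $u_yC'_y$ for which $sy>y$ for some $s\in\la$. We have just seen that $u'\in S(\nu)$, and $u-u'\in(L_K)^\la$ by (C1). Hence $m-u'=m'+(u-u')$ is a preimage of $x_\la$ in $L^\la$.
\end{proof}

\section{The modules $X_\omega$ and the main theorem}

Recall that if $\eta\in\Ext^1(M/M',M')$ is the class of an inclusion $M'\subseteq M$, then
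\begin{equation}\label{obstruction}
\text{$\phi:M'\to N$ extends to $M$}\iff\phi_*\eta=0\text{ in }\Ext^1(M/M',N).
\end{equation}
Call a module $X$ with a height filtration \emph{saturated} if the natural map
\[
\Ext^1(S_\nu,X_{j-1})\longrightarrow\Ext^1(S_\nu,X)
\]
is zero whenever $f(\nu)=j$.

\subsection{The construction}\label{construction}
Fix $\omega\in\Omega$. Put $X_j=0$ for $j<f(\omega)$, and $X_{f(\omega)}=S_\omega$. Suppose that $j>f(\omega)$ and that $X_{j-1}$ has been defined. For each $\nu$ with $f(\nu)=j$, choose finitely many generators $\xi_{\nu,i}$ of the $R$-module $\Ext^1(S_\nu,X_{j-1})$. Let
\[
0\to X_{j-1}\to X_j\to\bigoplus_{\nu,i}S_\nu\to0
\]
be the extension whose class has components $\xi_{\nu,i}$. The inclusion $X_{j-1}\to X_j$ extends to $X_j$, so it kills every $\xi_{\nu,i}$ by \eqref{obstruction}. The chain is constant once $j$ reaches the largest value of $f$. Its union $X_\omega$ is thus a saturated module whose height filtration begins with $S_\omega$. Both constructions of \cite{DPS15} are instances of this one; see the Appendix.

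\begin{lem}\label{key}
A saturated module $X$ is injective along every module $M$ with a height filtration.
\end{lem}

\begin{proof}
Let $\eta$ be the class of $M_{j-1}\subseteq M_j$. By \eqref{land}, a homomorphism $\phi:M_{j-1}\to X$ factors as $\iota\psi$, where $\iota:X_{j-1}\to X$ is the inclusion. Since $M_j/M_{j-1}$ is a direct sum of modules $S_\nu$ with $f(\nu)=j$, the map $\iota_*$ is zero on $\Ext^1(M_j/M_{j-1},X_{j-1})$. So $\phi_*\eta=\iota_*(\psi_*\eta)=0$, and $\phi$ extends.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $R=\sQ$ with $e\neq2$. For each $\omega\in\Omega'$, let $X_\omega$ be any saturated module whose height filtration begins with $S_\omega$, for example one constructed in \S\ref{construction} or in \cite[\S\S5.2, 5.3]{DPS15}. Put
\[
\sT^+=\sT\oplus\bigoplus_{\omega\in\Omega'}X_\omega,\qquad
\mathcal A^+=\End(\sT^+),\qquad\Delta(\omega)=\Hom(S_\omega,\sT^+).
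\]
Then $\{\Delta(\omega)\}_{\omega\in\Omega}$ is a strict stratifying system for $\mathcal A^+$-mod with respect to $(\Omega,\leq_f)$.
\end{thm}

\begin{proof}
Put $U_{\omega_\la}=x_\la H$, filtered by \eqref{perm}, and put $U_\omega=X_\omega$ for $\omega\in\Omega'$. Then $\sT^+=\bigoplus_{\omega\in\Omega}U_\omega$. The modules $x_\la H$ are saturated by Lemma~\ref{permext}, so $\sT^+$ is saturated. By Lemma~\ref{key} it is injective along itself, and Lemma~\ref{criterion} applies.
\end{proof}

\section{The conjecture over $\mathbb Z[t,t^{-1}]$}\label{integral}

Now let $R=\sZ$. Lemma~\ref{permext} is no longer available, and its conclusion fails already in type $A_1$. We use the following substitute, which is essentially in \cite[\S2.3]{DPS98}.

\begin{lem}\label{TT}
The module $\sT$ is injective along itself.
\end{lem}

\begin{proof}
Let $\la,\mu\subseteq S$. By \eqref{perm}, the module $V_j=((x_\mu H)_j)^*$ is the quotient of $Hx_\mu$ with basis the $C'_y$ such that $y\leq_Lw_\mu$ and $f(y)\leq j$. By \eqref{dual} and \eqref{frob}, restriction of homomorphisms into $x_\la H$ from $(x_\mu H)_j$ to $(x_\mu H)_{j-1}$ is identified with the natural map $V_j^\la\to V_{j-1}^\la$. By (C1), and since $q+1$ is not a zero divisor, each of these two spaces is spanned by its basis elements $C'_y$ with $sy<y$ for all $s\in\la$. So the map is onto.
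\end{proof}

For a finitely generated right $H$-module $Y$, consider the $R$-submodule
\[
E(\nu,Y)=\{\xi\in\Ext^1(S_\nu,Y)\mid g_*\xi=0\text{ for all }g\in\Hom(Y,\sT)\}.
\]
It is finitely generated, as $R$ is Noetherian. Construct $X_\omega$ as in \S\ref{construction}, but let the $\xi_{\nu,i}$ be generators of $E(\nu,X_{j-1})$.

\begin{thm}\label{global}
Conjecture~\ref{conj} holds with the preorder $\leq_f$ and with $\mathcal X=\bigoplus_{\omega\in\Omega'}X_\omega$.
\end{thm}

\begin{proof}
Put $M=\sT^+$, and let $X$ be one of the $X_\omega$. Every homomorphism $X_{j-1}\to\sT$ kills the $\xi_{\nu,i}$, and so extends to $X_j$. Together with Lemma~\ref{TT}, this shows that $\sT$ is injective along $M$.

Next, let $\phi:M_{j-1}\to X$, and take $\eta$ and $\phi=\iota\psi$ as in the proof of Lemma~\ref{key}. For any $g:X_{j-1}\to\sT$, the map $g\psi$ extends to $M_j$, so $g_*\psi_*\eta=0$. Hence each component of $\psi_*\eta$ lies in some $E(\nu,X_{j-1})$ with $f(\nu)=j$. By construction $\iota_*$ kills these groups. So $\phi_*\eta=0$, and $X$ is injective along $M$.

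Thus $\sT^+$ is injective along itself, and Lemma~\ref{criterion} gives the stratifying system over $\sZ$. Under base change, the filtrations in (S3) are preserved because their sections are $\sZ$-projective. Condition (S1) is preserved because $\epsilon_\omega\Delta(\nu)$ commutes with base change. Condition (S2) follows from (S3) as before.
\end{proof}

\begin{rem}
Since $\sQ$ is flat over $\sZ$, base change to $\sQ$ commutes with $\Hom$. So Theorem~\ref{global} also supplies an enlargement over $\sQ$ in the excluded case $e=2$.
\end{rem}

\section{Appendix: comparison with \cite{DPS15}}

We check that the modules of \cite{DPS15} are among those in Theorem~\ref{main}.
\begin{itemize}
\item[(1)] The first construction, in \cite[\S5.2]{DPS15}, starts from $S_\omega$ and runs through values $f(\omega)<j_1<\dots<j_r$. At the value $j=j_i$, the module $Y$ built so far is extended by a direct sum of modules $S_\nu$ with $f(\nu)=j$, using generators of the cyclic summands of the groups $\Ext^1(S_\nu,Y)$. A value $j>f(\omega)$ is skipped only when these groups are all zero. This is \S\ref{construction} with minimal generating sets.
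\smallskip
\item[(2)] The second construction, in \cite[\S5.3]{DPS15}, is carried out over $\sZ$. At the value $j$ it uses generators of $\Ext^1(\bigoplus_{f(\nu)=j}S_\nu,Y)$, and the result is then tensored with $\sQ$. The components of these generators generate each $\Ext^1(S_\nu,Y)$, and they still do after this flat base change. This is again \S\ref{construction}, with generating sets that may be redundant.
\end{itemize}

Theorem~\ref{main} therefore contains \cite[Thm.~5.6]{DPS15} for either choice of modules. We have not reproved the vanishing theorem \cite[Cor.~5.3]{DPS15} for $\Ext^1$ between dual cell modules; the stratification does not depend on it. Nor do we treat the further results of \cite[\S6]{DPS15}, on quasi-heredity and on category $\mathcal O$.

\end{document}
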